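\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
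\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}

\title{A case-free proof of the density theorem for ADE families of curves
with squarefree discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oller showed that, over any number field, the proportion of curves with
squarefree discriminant in an ADE family is a product of local densities.
We give a short proof that is uniform in the Dynkin diagram. The analysis
of the cusp is replaced by one dimension inequality in a graded Lie algebra
and a description of when it is an equality.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of Oller's theorem on
squarefree discriminants in ADE families of curves. The theorem was proved
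over $\Q$ in \cite{OllerQ} and over a general number field in \cite{OllerF}.

The subject starts with Bhargava, Shankar and Wang \cite{BSW}, who found
the density of monic integral polynomials with squarefree discriminant.
To a polynomial whose discriminant has a large square factor they attach an
integral symmetric matrix in a distinguished rational orbit. The size of the
factor is recorded by a ``$Q$-invariant'' of the matrix, and such matrices
are shown to be rare. Oller carried this strategy over to the representations
$(G,V)$ associated with simply laced Dynkin diagrams in the work of Thorne
\cite{Thorne} and Laga \cite{Laga}. We use the same representations and the
same strategy, but we construct and count the orbits differently.

Fix a number field $F$ of degree $m$, with ring of integers $\oO$. Let $H$
be a split adjoint simple group over $\Q$ of type $A$, $D$ or $E$, with rank
$r$, Lie algebra $\hh$ and root system $\Phi$. Put
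\[
B=\Spec F[\hh]^H=\Spec F[b_1,\dots,b_r],
\]
where the $b_i$ are any homogeneous generators, of degrees
$2=d_1\le\dots\le d_r$. Write $n=\sum d_i$, and let $\G_m$ act by
$c\cdot b=(c^{d_i}b_i)_i$. The product of all the roots defines a polynomial
on $B$. We let $\Delta\in\oO[b_1,\dots,b_r]$ be any non-zero multiple of it
by a scalar; this includes the normalisation of \cite{OllerF}. The space $B$
is the base of the ADE family of curves $C\to B$ of
\cite[Theorem 3.8]{Thorne}, and $\Delta(b)$ is the discriminant of $C_b$.
Only $\Delta$ will enter the proof.

For non-zero $b\in B(F)$, let
$I_b=\{c\in F\mid c^{d_i}b_i\in\oO\text{ for all }i\}$. The \emph{height}
\[
\Ht(b)=\Nm I_b\prod_{w\mid\infty}\max_i|b_i|_w^{1/d_i}
\]
depends only on the $F^\times$-orbit of $b$. For a prime $\pp$, let
$B'(\oO_\pp)$ be the set of $b\in B(\oO_\pp)$ with $v_\pp(b_i)<d_i$ for some
$i$. We say that $\Delta(b)$ is \emph{squarefree} if, for each $\pp$, the
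elements $b'\in(F_\pp^\times\cdot b)\cap B'(\oO_\pp)$ satisfy
$\pp^2\nmid\Delta(b')$. The local density of this condition is
\[
\rho_\pp=\frac{\vol\{b\in B'(\oO_\pp)\mid \pp^2\nmid\Delta(b)\}}
{\vol B'(\oO_\pp)}.
\]
Since we count $F^\times$-orbits, the density has to be measured inside
$B'(\oO_\pp)$, as it is in \cite[\S6.3]{OllerF}. This set has volume
$1-\Nm\pp^{-n}$. The following is \cite[Theorem 1.1]{OllerF}.

\begin{theorem}\label{theo:main}
With $b$ running over the non-zero orbits in $F^\times\backslash B(F)$,
\[
\lim_{X\to\infty}
\frac{\#\{b\mid \Ht(b)<X,\ \Delta(b)\text{ is squarefree}\}}
{\#\{b\mid\Ht(b)<X\}}=\prod_\pp\rho_\pp .
\]
\end{theorem}

The difficulty lies in a tail estimate. For $x\in F$, let $\|x\|$ be the
largest absolute value of a complex conjugate of $x$, and put
\[
\cB_X=\{b\in B(\oO)\mid \|b_i\|\le X^{d_i/m}\text{ for all }i\}.
\]

\begin{theorem}\label{theo:tail}
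There is a $\delta>0$ such that, for all $\eps>0$ and $X,M\ge1$,
\[
\sum_{\substack{I\text{ squarefree}\\ \Nm I>M}}
\#\{b\in\cB_X\mid \Delta(b)\ne0,\ I^2\mid\Delta(b)\}
\ll_\eps \frac{X^n}{M^{1-\eps}}+X^{n-\delta}.
\]
\end{theorem}

The tail estimate in \cite{OllerF} rests on an asymptotic count of reducible
orbits, following \cite{SSSV}. That count needs fundamental domains built
from the Borel--Serre compactification, the Selberg sieve, and a volume
computation for each type. It also needs the cusp estimates collected in
\cite{Laga}, which are checked case by case and partly by computer
(see \cite{RT}). We use none of these, and we do not reprove the asymptotic
for reducible orbits.

Our argument is as follows. Reduction theory moves the orbit attached to $b$
into a box in $V$, whose shape is given by a real cocharacter $\lambda$ of
$G$. Up to a small power of $X$, boxes of shape near $\lambda$ account for at
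most $X^{n-D(\lambda)}$ values of $b$, where $D$ is an explicit piecewise
linear function. A regular semisimple element commutes with no non-zero
nilpotent element, and this immediately gives $D(\lambda)\ge0$. We show that
equality leaves just two possibilities. If $\lambda=0$, the box is a cube,
and Hilbert's irreducibility theorem saves a power of $X$. Otherwise
$\lambda$ comes from a principal $\fsl_2$-triple, and the $Q$-invariant is
too small to record a large square factor.

Several ingredients have earlier sources. The use of a coroot to produce the
orbit is from \cite[\S3]{OllerF}; our simplification is to construct it only
at the generic point of $\{\Delta=0\}$. Our count by multiplicities is a
discrete form of Bhargava's averaging method. Its division into cases
parallels the counts over function fields in \cite{HLN,Dao}, where one
Harder--Narasimhan stratum accounts for the Kostant section. Finally, the
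condition $D(\lambda)=0$ is the Lie algebra form of the criterion for a Higgs
bundle to be a local minimum of the Hitchin function \cite{Hitchin,BGG}.
It leads to the ``magical'' $\fsl_2$-triples, which are classified in
\cite{BCGGO} using partitions and tables. That work suggested our treatment
of the equality case, but we prove what we need directly.

Section \ref{sec:prelim} collects the background. The orbits are constructed
locally in Section \ref{sec:construct} and moved into boxes in Section
\ref{sec:reduction}. Section \ref{sec:count} contains the inequality for $D$
and the count, and Section \ref{sec:final} deduces the two theorems.

\subsection{Notation}

We write $\Nm I$ for the norm of an ideal, $\A$ for the adeles of $F$, and
$|x|_w=|N_{F_w/\R}(x)|$ for $w\mid\infty$. We set $x_+=\max(x,0)$. The Killing
form of $\hh$ is $\langle\,,\rangle$, and $\fz_\hh(x)$ is the centraliser of
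$x$. Implied constants never depend on $X$, $M$, $b$ or $I$.

We use three elementary counts. The number of $x\in\oO$ with $\|x\|\le L$ is
$\asymp\max(1,L)^m$. A residue class modulo an ideal $J$ contains
$O(L^m/\Nm J+1)$ of them, because distinct $x,y$ in the class have
$\|x-y\|\ge\Nm J^{1/m}$. A fixed non-zero polynomial vanishes at $O(X^{n-2})$
points of $\cB_X$, because every $d_i\ge2$.

In Sections \ref{sec:prelim}--\ref{sec:count} we assume $r\ge2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vinberg representations}

Choose a pinning of $H$. Let $\vartheta$ be the pinned automorphism in the
outer class of $-1\in\mathrm{Aut}(\Phi)$, and let $\check\rho$ be the sum of
the fundamental coweights. The involution
$\theta=\vartheta\circ\Ad(\check\rho(-1))$ has eigenspaces $\fg$ and $V$ on
$\hh$, with eigenvalues $1$ and $-1$. The group $G=(H^\theta)^\circ$ has Lie
algebra $\fg$ and acts on $V$. We write $\pi\colon V\to B$ for the invariant
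map and $\Delta(v)$ for $\Delta(\pi(v))$. Thus $v$ is regular semisimple
exactly when $\Delta(v)\ne0$.

An $\fsl_2$-triple $(e,h,f)$ is \emph{normal} if $e,f\in V$ and $h\in\fg$,
and \emph{principal} if $f$ is regular. We use the following standard facts,
over fields of characteristic zero; see \cite{KR},
\cite[\S2 and Lemma 3.5]{Thorne} and \cite[\S3]{Laga}.

\begin{enumerate}
\item[(V1)] $G$ is split and semisimple over $\Q$.
\item[(V2)] Over an algebraically closed field, each semisimple element of
$V$ lies in a Cartan subalgebra $\fc$ of $\hh$ with $\fc\subset V$. The group
$N_G(\fc)$ surjects onto the Weyl group of $(\hh,\fc)$.
\item[(V3)] (Graded Jacobson--Morozov.) A non-zero nilpotent $f\in V$ lying
in a $\theta$-stable semisimple subalgebra extends to a normal triple in that
subalgebra. If $[\lambda,f]=-f$ with $\lambda\in\fg$ semisimple, then $f$
extends to a normal triple in $\hh$ with $[\lambda,h]=0$ and $[\lambda,e]=e$.
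\item[(V4)] There is a principal normal triple $(e_0,h_0,f_0)$ over $\Q$.
The \emph{Kostant section} $\kappa=f_0+\fz_\hh(e_0)$ is contained in $V$,
consists of regular elements, and maps isomorphically onto $B$. We write
$\kappa_b$ for its point above $b$.
\end{enumerate}

Let $\fc$ be as in (V2), and let $S\subset H$ be the corresponding maximal
torus. Since $\theta$ inverts $S$, the stabiliser in $H^\theta$ of a regular
element of $\fc$ is $S[2]$. For a root $\alpha$ of $\fc$, with root vector
$X_\alpha$, the vector $\theta X_\alpha$ belongs to the root $-\alpha$. Hence
the elements
\[
k_\alpha=X_\alpha+\theta X_\alpha\qquad(\alpha>0)
\]
form a basis of $\fg$. It follows that $\dim\fg=|\Phi|/2$ and
$\dim V=|\Phi|/2+r=n$. Each $k_\alpha$ is a non-zero semisimple element of
the subalgebra $\fsl_2(\alpha)$ generated by $X_{\pm\alpha}$.

\begin{lemma}\label{lemma:basic}
Over $\C$ the following hold.
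\begin{enumerate}
\item The stabiliser in $G$ of a regular semisimple $v\in V$ is finite and
non-trivial.
\item The form $(y,z)\mapsto\tr(\theta\circ\ad y\circ\ad z)$ on $\fg$ is a
scalar multiple of $\langle\,,\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part take $\fc=\fz_\hh(v)$. The torus of $\mathrm{SL}_2(\alpha)$
with Lie algebra $\C k_\alpha$ maps into $G$ and contains $-1$. So
$\alpha^\vee(-1)\in G\cap S[2]$. This element is non-trivial, since $r\ge2$
gives a root $\beta$ with $\beta(\alpha^\vee)=-1$.

For the second part, both forms are $H^\theta$-invariant, and $S[2]$ acts on
$k_\alpha$ through the class of $\alpha$ in $\Z\Phi/2\Z\Phi$. Normalise the
roots to have squared length $2$. If $\beta\neq\pm\alpha$, one of
$\alpha\pm\beta$ has squared length $2$ or $4$, so it is not in $2\Z\Phi$.
The $k_\alpha$ therefore have distinct quadratic characters, and are
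orthogonal for both forms. By (V2), $N_G(\fc)$ permutes the lines
$\C k_\alpha$ transitively, so the ratio of the forms is the same on each.
\end{proof}

\subsection{The $Q$-invariant}\label{subs:Q}

Let $(e,h,f)$ be any principal normal triple over $\Q$, and grade $\hh$ by
the eigenvalues of $h/2$, which are integers. Then $\hh_{\ge0}$ is the Lie
algebra of a $\theta$-stable Borel subgroup $P$, and $\hh_{-1}$ is the sum of
the $r$ negative simple root spaces. For $v\in\hh_{\ge-1}$, let $Q(v)$ be the
product of the $r$ coordinates of $v_{-1}$ in these spaces. Thus $Q(v)\neq0$
if and only if $v_{-1}$ is regular.

\begin{lemma}\label{lemma:phi}
There is a $\Q$-morphism
$\phi\colon\{v\in V_{\ge-1}\mid Q(v)\ne0\}\to H^\theta$ such that
$v=\phi(v)\kappa_{\pi(v)}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2]{Kostant78}, the action map
$R_u(P)\times(f+\fz_\hh(e))\to f+\hh_{\ge0}$ is an isomorphism. As $H$ is
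adjoint, the torus $Z_H(h)$ acts simply transitively on the regular elements
of $\hh_{-1}$. Hence
\[
P\times(f+\fz_\hh(e))\longrightarrow\{v\in\hh_{\ge-1}\mid Q(v)\ne0\}
\]
is an isomorphism. Let $\phi_1$ be the first component of its inverse.
The map $-\theta$ preserves $f+\fz_\hh(e)$ and fixes $V$ pointwise, so
$\phi_1(v)\in H^\theta$ for $v\in V$ by uniqueness.

The adjoint group acts simply transitively on principal triples
\cite{Kostant59}. The element $u$ taking $(e_0,h_0,f_0)$ to $(e,h,f)$ is
therefore rational and fixed by $\theta$. Take $\phi=\phi_1u$.
\end{proof}

\subsection{Thin sets}

A subset of $F^k$ is \emph{thin} if it is contained in a finite union of sets
of two kinds: the $F$-points of a proper closed subvariety, and the image of
the $F$-points of an irreducible $k$-dimensional variety under a dominant
morphism of degree at least $2$. We need the theorem of Cohen and Serre
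\cite[\S\S12.1, 13.1, 13.2]{Serre}.

\begin{theorem}\label{theo:thin}
Let $\mathcal T\subset F^k$ be thin. For $L\ge2$ and $c\in\oO^k$, the number
of $x\in\mathcal T\cap\oO^k$ with $\max_i\|x_i-c_i\|\le L$ is
$O_{\mathcal T}(L^{m(k-1/2)}\log L)$.
\end{theorem}

The result is usually stated for $c=0$. Its proof applies the large sieve
using only the number of residue classes that $\mathcal T\cap\oO^k$ occupies
modulo each prime, so the constant does not depend on $c$.

Call $b\in B(F)$ \emph{generic} if
$\chi(z;b)=z^{-r}\det(z-\ad\kappa_b)$ is irreducible in $F[z]$.

\begin{lemma}\label{lemma:generic}
All but $O(X^{n-1/3})$ elements of $\cB_X$ are generic. If $b$ is generic,
then $\Delta(b)\ne0$ and $\kappa_b$ has trivial stabiliser in $H^\theta(F)$.
\end{lemma}

\begin{proof}
On a Cartan subalgebra, $\chi$ becomes $\prod_{\alpha\in\Phi}(z-\alpha)$, and
the Weyl group permutes these factors transitively. So $\chi$ is irreducible
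over $F(b_1,\dots,b_r)$, and the non-generic $b$ form a thin set
\cite[\S9.2]{Serre}. Cover $\cB_X$ by $O(X^{n-r})$ cubes with
$L\asymp X^{1/m}$ and apply Theorem \ref{theo:thin} to each.

If $b$ is generic, then $\chi(0;b)\ne0$, so $\Delta(b)\ne0$. Moreover the
Galois group of $F$ acts transitively on the roots of the torus
$S=Z_H(\kappa_b)$. A point $s\in S[2](F)$ thus has the same value
$\alpha(s)=\pm1$ at every root. Some root is the sum of two others, so this
value is $1$. As $H$ is adjoint, $s=1$.
\end{proof}

\subsection{Integral structures}

Fix a split maximal torus $T\subset G$, and $\Q$-bases of $\fg$ and $V$
consisting of $T$-weight vectors. Integral points of $\fg$ and $V$ are those
with integral coordinates. We let $\Phi_G$ be the set of roots of $G$, and
$\Phi_V$ the multiset of the $n$ weights of $V$. The coordinates of $v\in V$
are written $v_a$, for $a\in\Phi_V$. Since $V$ is self-dual,
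$\Phi_V=-\Phi_V$.

An element of $H(F_\pp)$ is \emph{integral} if its matrix on $\hh$ has entries
in $\oO_\pp$. These elements form a group, as all the matrices have
determinant $1$.

\section{Constructing orbits}\label{sec:construct}

We first recall two properties of $\Delta$. It is irreducible: a
non-constant Weyl-invariant factor vanishes on one root hyperplane, hence on
all of them, and it does so to even order by invariance under reflections.
Secondly,
\begin{equation}\label{eq:monic}
\Delta=c_\Delta b_r^r+(\text{terms of lower degree in }b_r),\qquad c_\Delta\ne0.
\end{equation}
Indeed, $\Delta$ has weighted degree $|\Phi|=rd_r$. A Coxeter element has a
regular eigenvector whose eigenvalue has order $d_r$, and $d_{r-1}<d_r$
\cite[V, \S6.2]{Bourbaki}. At this vector $b_1,\dots,b_{r-1}$ vanish and
$\Delta$ does not.

\begin{prop}\label{prop:local}
There is a non-zero $R\in\oO[b_1,\dots,b_{r-1}]$ with the following property.
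Let $b\in B(\oO_\pp)$ satisfy $\pp\mid\Delta(b)$ and $\pp\nmid R(b)$. Then:
\begin{enumerate}
\item $(\partial\Delta/\partial b_r)(b)$ is a unit.
\item If $\pp^2\mid\Delta(b)$, there is a non-integral $g_\pp\in G(F_\pp)$
with $g_\pp\kappa_b\in V(\oO_\pp)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the function field of $\{\Delta=0\}$, and $\xi\in B(K)$ its generic
point. Write $\kappa_\xi=s+u$ for the Jordan decomposition in $V(K)$.
Exactly one pair of roots vanishes on $s$, because the vanishing of two pairs
is a condition of codimension $2$. The derived algebra $\fl$ of $\fz_\hh(s)$
is therefore a $\theta$-stable form of $\fsl_2$. It contains $u$, and $u\ne0$
because $\kappa_\xi$ is regular. By (V3), there is an $h\in\fl\cap\fg$, the
neutral element of a triple, with $[h,u]=2u$.

Over $\overline K$, the element $h$ is a coroot. Let $E_{-2},\dots,E_2$ be the
projections of $\hh_K$ onto its eigenspaces. Then
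\begin{equation}\label{eq:mu}
\mu(t)=\sum_{j=-2}^2t^jE_j\ \in G,\qquad
E_{-2}\kappa_\xi=E_{-1}\kappa_\xi=0,\qquad \tr E_{-2}=1.
\end{equation}
Here $\mu$ is the cocharacter with derivative $h$. It lies in $G$ because
$h\in\fg$.

For $R$ divisible by $c_\Delta$, the ring
$\cS_R=\oO[b_1,\dots,b_r,1/R]/(\Delta)$ is a subring of $K$, by
\eqref{eq:monic}. As $K$ is finite over $F(b_1,\dots,b_{r-1})$, any finite
subset of $K$ lies in some $\cS_R$. Choose $R$ so that $\cS_R$ contains the
entries of all the $E_j$ and the inverse of $\partial\Delta/\partial b_r$.
We also take $R$ divisible by a common denominator for the coefficients of
the polynomial map $b\mapsto\kappa_b$.

A point $b$ as in the statement defines a homomorphism $\cS_R\to\oO/\pp$,
which proves the first part. Now suppose that $\pp^2\mid\Delta(b)$. By
Hensel's lemma there is $b'\equiv b\pmod{\pp^2}$ with $\Delta(b')=0$. This
point defines a homomorphism $\cS_R\to\oO_\pp$, along which we specialise
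\eqref{eq:mu}. Let $\varpi$ be a uniformiser, and put $g_\pp=\mu(\varpi)$.

By \eqref{eq:mu}, $g_\pp\kappa_{b'}$ is integral. The matrix $\varpi^2g_\pp$ is
integral and $\kappa_b-\kappa_{b'}\in\varpi^2V(\oO_\pp)$, so $g_\pp\kappa_b$
is integral too. Finally, $\varpi^2g_\pp\equiv E_{-2}\not\equiv0\pmod\pp$, so
$g_\pp$ is not integral.
\end{proof}

We fix this $R$ from now on. The distinction between $\pp\mid R(b)$ and
$\pp\nmid R(b)$ takes the place of the one between strong and weak
divisibility in \cite{BSW,OllerF}.

\section{Reduction theory}\label{sec:reduction}

Let $\ft_\R$ be the Lie algebra of $A=T(\R)^\circ$, and embed $A$ diagonally
at the infinite places of $G(\A)$. All that we need from reduction theory is
the existence of a compact set $\Omega\subset G(\A)$ with
\begin{equation}\label{eq:siegel}
G(\A)=G(F)\,A\,\Omega.
\end{equation}
This follows from the covering by Siegel sets \cite{Godement,Springer}, which
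says that $G(\A)=G(F)\Omega_1A_c\Omega_2$. Here $\Omega_1$ is a compact set of
adelic points of a Borel subgroup containing $T$, the set $\Omega_2$ is
compact, and $A_c\subset A$ is the set where all simple roots are at least
$c>0$. For $t\in A_c$, the sets $t^{-1}\Omega_1t$ stay in a fixed compact set,
and \eqref{eq:siegel} follows. Working adelically takes care of the class
group, the units and the different cusps all at once.

\begin{prop}\label{prop:reduce}
There are integers $q\ge1$ and $c_0\ge2$ with the following property. Let
$X\ge1$, $Z=c_0X^{1/m}$ and $b\in\cB_X$. Let $I$ be a squarefree ideal,
coprime to $R(b)$, with $I^2\mid\Delta(b)$. Then there are $\gamma\in G(F)$
and $\lambda\in\ft_\R$ such that:
\begin{enumerate}
\item $v=q\gamma\kappa_b$ lies in $V(\oO)$, and
$\|v_a\|\le Z^{1+a(\lambda)}$ for all $a\in\Phi_V$.
\item $\gamma$ is not integral at any prime $\pp\mid I$ with $\pp\nmid q$.
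\end{enumerate}
\end{prop}

\begin{proof}
Put $Y=X^{1/m}$, and define $g\in G(\A)$ as follows. At $\pp\mid I$ take the
element $g_\pp$ of Proposition \ref{prop:local}, and at the other finite
places take $1$. At the infinite places take
$g_\infty=\exp(-\tfrac12(\log Y)h_0)$. The map $Y^{-1}g_\infty$ preserves
$\kappa$, so $g_\infty\kappa_b=Y\kappa_{Y^{-1}\cdot b}$. Thus $g\kappa_b$ has
coordinates $O(Y)$ at the infinite places, and a fixed common denominator at
the finite places.

By \eqref{eq:siegel}, $g^{-1}=\gamma^{-1}t\omega$ with $\gamma\in G(F)$,
$t\in A$ and $\omega\in\Omega$. Then $\gamma\kappa_b=t\omega g\kappa_b$. Since
$\Omega$ is compact, there are constants $q$ and $c_0$ such that
$v=q\gamma\kappa_b$ is integral and $\|v_a\|\le c_0Y a(t)$. Writing
$t=\exp(\lambda\log Z)$ gives the first part.

We may choose $q$ so that all elements of $\Omega$ are integral at all
$\pp\nmid q$. The second part then follows from $\gamma=\omega_\pp g_\pp$.
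\end{proof}

\section{Counting reducible orbits}\label{sec:count}

\subsection{An inequality in the cusp}

In this subsection we work over $\C$. An element $\lambda\in\ft_\R$ grades
$\hh$, $\fg$ and $V$ by its eigenvalues. We write $V_s$ for the eigenspace
with eigenvalue $s\in\R$, and $V_{>s}$, $V_{\ge s}$ for the corresponding
sums, and similarly for $\fg$ and $\hh$. Define
\begin{gather*}
\cA=\{\lambda\in\ft_\R\mid V_{\ge-1}\text{ contains a regular semisimple
element}\},\\
D(\lambda)=\sum_{\alpha\in\Phi_G}\alpha(\lambda)_+
-\sum_{a\in\Phi_V}(a(\lambda)-1)_+
=\int_0^\infty\bigl(\dim\fg_{>s}-\dim V_{>s+1}\bigr)\,ds.
\end{gather*}

\begin{lemma}\label{lemma:compact}
The set $\cA$ is compact.
\end{lemma}

\begin{proof}
It is the union, over regular semisimple $v$, of the closed polyhedra
\[
\{\lambda\mid a(\lambda)\ge-1\text{ whenever }v_a\neq0\},
\]
and only finitely many different polyhedra occur. If one were unbounded,
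there would be a $\lambda\ne0$ with $v\in V_{\ge0}$. The limit
$v'=\lim_{s\to\infty}\exp(-s\lambda)v$ would then be a regular semisimple
element of $V$ commuting with $\lambda\in\fg$. This contradicts the
finiteness of its stabiliser.
\end{proof}

\begin{prop}\label{prop:key}
Let $\lambda\in\cA$, and let $v\in V_{\ge-1}$ be regular semisimple.
\begin{enumerate}
\item We have $D(\lambda)\ge0$.
\item If $D(\lambda)=0$ and $\lambda\ne0$, then the component $f=v_{-1}$
belongs to a principal normal triple $(e,2\lambda,f)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $s\ge0$, the space $V_{>s+1}$ consists of nilpotent elements, while
$\fz_\hh(v)$ consists of semisimple ones. So
\[
\ad v\colon V_{>s+1}\longrightarrow\fg_{>s}
\]
is injective. This proves the first part.

Suppose that $D(\lambda)=0$. The integrand defining $D$ is a non-negative,
right-continuous step function, so all these maps are bijective. Passing to
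graded pieces gives $[f,V_{s+1}]=\fg_s$ for every $s>0$. An element of
$\fg_{-s}$ commuting with $f$ is then orthogonal to $\fg_s$, and hence zero.
That is,
\begin{equation}\label{eq:star}
\fz_\hh(f)\cap\fg_{<0}=0.
\end{equation}
Let $\lambda\ne0$. As $\fg$ is semisimple, $\fg_{<0}\ne0$, so $f\ne0$.
By (V3), extend $f$ to a normal triple with $h\in\fg_0$ and $e\in V_1$, and
let $\fs$ be its span. The element $\nu=\lambda-h/2\in\fg$ is semisimple with
real eigenvalues, and it centralises $\fs$. The centraliser of a principal
triple in $\hh$ is zero, so it is enough to show that $f$ is regular.

Choose a basis of $\fz_\hh(f)$ of common eigenvectors for $h$, $\nu$ and
$\theta$. This decomposes $\hh$ into irreducible $\fs$-modules $U$. We say
that $U$ has \emph{type} $(j,\nu_U,\sigma)$ if its lowest weight vector has
eigenvalues $-j$, $\nu_U$ and $\sigma=\pm1$ under $h$, $\nu$ and $\theta$.
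Then $\nu$ acts on $U$ by the scalar $\nu_U$, and the signs of $\theta$
alternate along the weight spaces of $U$. By \eqref{eq:star},
\[
\sigma=1\quad\Longrightarrow\quad\nu_U\ge j/2.
\]
The Killing form makes $\hh$ self-dual, so the type
$(j,-\nu_U,(-1)^j\sigma)$ also occurs. Applying the implication to both
types, we find:
\begin{enumerate}
\item[(a)] if $j$ is odd, then $\sigma\nu_U>0$;
\item[(b)] if $j$ is even and $\sigma=1$, then $j=0$.
\end{enumerate}

\emph{Step 1: every $j$ is even.} The trace of $\theta\circ\ad h\circ\ad\nu$
on $U$ is
\[
\sigma\nu_U\sum_{i=0}^j(-1)^i(2i-j)=
\begin{cases}0&\text{if $j$ is even},\\
-(j+1)\sigma\nu_U&\text{if $j$ is odd}.\end{cases}
\]
By Lemma \ref{lemma:basic}, the sum of these traces is a multiple of
$\langle h,\nu\rangle=\langle e,[f,\nu]\rangle=0$. By (a), no odd $j$ occurs.

\emph{Step 2: if $x=e+f$, then $\fz_\hh(x)\cap\fg$ centralises $\fs$.}
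The element $x\in V$ is conjugate to $h$ in $\fs$, so its kernel on each $U$
is a line. Now $\ad x$ exchanges the two eigenspaces of $\theta$ on $U$, and
the $\sigma$-eigenspace is the larger one. So $\theta$ acts on that line by
$\sigma$. By (b), the line is in $\fg$ only when $U$ is a trivial
$\fs$-module.

\emph{Step 3: $x$ is regular.} Choose a Cartan subalgebra $\fc\subset V$
containing $x$, and simple roots that are non-negative on $x$. The labels of
a weighted Dynkin diagram are $0$, $1$ or $2$ \cite[Chapter 3]{CM}. By Step 1,
each simple root therefore takes the value $0$ or $2$ on $x$. Let $\hh(2)$ be
the $2$-eigenspace of $\ad x$, and pick a non-zero $y\in\fs\cap\hh(2)$.

Suppose that $\alpha(x)=0$ for a root $\alpha$. Then $[k_\alpha,y]=0$ by
Step 2. Since $\Phi$ is simply laced, $\hh(2)$ is a sum of trivial and
two-dimensional $\fsl_2(\alpha)$-modules, and $k_\alpha$ acts invertibly on
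the latter. So all of $\fsl_2(\alpha)$ kills $y$.

It follows that the derived algebra $\fl$ of $\fz_\hh(x)$ kills $y$. Let $\fz$
be the centre of $\fz_\hh(x)$. The representation theory of $\fs$ gives
$\hh(2)=[\fz_\hh(x),y]=[\fz,y]$, so $\fl$ kills $\hh(2)$. In particular, no
simple root with label $0$ is adjacent to one with label $2$. The diagram is
connected and $x\ne0$, so every label is $2$.

Thus $h$ is regular. As every $j$ is even,
$\dim\fz_\hh(f)=\dim\fz_\hh(h)=r$, and $f$ is regular.
\end{proof}

\subsection{The count}

\begin{prop}\label{prop:weak}
There is a $\delta>0$ such that, for all but $O(X^{n-\delta})$ elements
$b\in\cB_X$, every squarefree ideal $I$ coprime to $R(b)$ with
$I^2\mid\Delta(b)$ has $\Nm I\le X^{1/2}$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:generic} it suffices to count generic $b$ that admit such
an ideal with $\Nm I>X^{1/2}$. For each one, choose $I$, and then choose
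$\gamma$, $\lambda$ and $v$ by Proposition \ref{prop:reduce}. Note that $v$
determines $b$, and that $Z^m\asymp X$. A non-zero $x\in\oO$ has $\|x\|\ge1$,
so $v_a=0$ whenever $a(\lambda)<-1$. Hence $\lambda\in\cA$.

Since $\cA$ is compact, it is enough to prove the following. For each
$\lambda_0\in\cA$ there are $\eps,\delta>0$ such that only $O(X^{n-\delta})$
of our $b$ have $|a(\lambda-\lambda_0)|<\eps$ for all $a\in\Phi_V$. For these
$b$ we have
\begin{equation}\label{eq:box}
\|v_a\|\le Z^{1+a(\lambda_0)+\eps}\qquad(a\in\Phi_V).
\end{equation}
From here on, gradings refer to $\lambda_0$. By Proposition \ref{prop:key}
there are three cases.

\emph{Case 1: $D(\lambda_0)>0$.} Consider the integral points
$x\in\fg_{>0}$ whose coordinates satisfy
$\|x_\alpha\|\le Z^{\alpha(\lambda_0)}$. Their number is
$\gg X^{\sum_\alpha\alpha(\lambda_0)_+}$. As $\exp$ is a polynomial map on
$\fg_{>0}$, there is a fixed integer $q_1\geq1$ such that
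\[
v'=q_1\exp(x)v
\]
is always integral. Put $t=\exp(\lambda_0\log Z)$. In each complex embedding,
$\Ad(t^{-1})x$ is bounded and $t^{-1}v=O(Z^{1+\eps})$. Hence $v'$ also
satisfies \eqref{eq:box}, up to a constant factor.

The point $v'$ determines $b$. It then determines $x$, since $v$ has trivial
stabiliser in $G(F)$ by Lemma \ref{lemma:generic}. The number of possible $v'$
is $O(X^{\sum_a(1+a(\lambda_0))_++n\eps})$. Using $\Phi_V=-\Phi_V$, we have
\[
\sum_{a\in\Phi_V}(1+a(\lambda_0))_+=n+\sum_{a\in\Phi_V}(a(\lambda_0)-1)_+ .
\]
Dividing by the number of $x$, we get $O(X^{n-D(\lambda_0)+n\eps})$ values of
$b$. Take $\eps=D(\lambda_0)/2n$.

\emph{Case 2: $\lambda_0=0$.} The point $v$ is the image of an $F$-point under
\[
G\times B\to V,\qquad(g,b)\mapsto qg\kappa_b .
\]
The source is irreducible of dimension $n$. By Lemma \ref{lemma:basic}, each
non-empty geometric fibre over a regular semisimple point is finite with at
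least two elements. So the morphism is dominant of degree at least $2$, and
$v$ lies in a fixed thin set. By \eqref{eq:box} and Theorem \ref{theo:thin},
there are $O(X^{(1+\eps)(n-1/2)}\log 2X)$ possible $v$. Take $\eps=1/4n$.

\emph{Case 3: $\lambda_0\neq0$ and $D(\lambda_0)=0$.} By Proposition
\ref{prop:key}, $2\lambda_0$ is the neutral element of a principal normal
triple. Its eigenvalues are integers, so $\lambda_0$ and its grading are
defined over $\Q$. The regular elements of $V_{-1}$ form a non-empty open set,
so we may choose a rational one, $f$, and extend it by (V3) to a graded triple
over $\Q$. Then $\lambda_0-h/2$ centralises this principal triple, so
$h=2\lambda_0$. We can therefore use the $Q$ and $\phi$ of Section
\ref{subs:Q}. Scale $Q$ to have integer coefficients.

Take $\eps=1/4r$. By \eqref{eq:box}, $v$ lies in $V_{\ge-1}$, and its
coordinates of weight $-1$ have size at most $Z^\eps$. Proposition
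\ref{prop:key} shows that $Q(v)\ne0$, so
\[
0<|N_{F/\Q}Q(v)|\ll X^{1/4}.
\]
Now $\gamma\kappa_b=v/q=\phi(v/q)\kappa_b$, so $\gamma=\phi(v/q)$ by Lemma
\ref{lemma:generic}. The entries of $\phi$ are polynomials over $\Q$ in the
coordinates and in $1/Q$. Hence there is a fixed positive multiple $q_2$ of
$q$ such that $\gamma$ is integral at every $\pp\nmid q_2Q(v)$. By Proposition
\ref{prop:reduce}, $I$ divides $q_2Q(v)$, and so $\Nm I\ll X^{1/4}$. For large
$X$ this contradicts $\Nm I>X^{1/2}$, and no $b$ falls under this case.
\end{proof}

\section{Proof of the main results}\label{sec:final}

\subsection{Tail estimates}

\begin{proof}[Proof of Theorem \ref{theo:tail}]
If $r=1$, then $n=2$ and $\Delta$ is a multiple of $b_1$. Each term of the sum
vanishes unless $\Nm I\ll X$, and is then $O(X^2/\Nm I^2)$. This gives the
result, so we assume $r\ge2$.

\emph{Ideals with $\Nm I\le X$.} We claim that $\Delta$ has
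$O(\Nm\pp^{2r-2})$ zeros modulo $\pp^2$. We may ignore the finitely many $\pp$
that divide $c_\Delta$ or all the coefficients of $R$. By \eqref{eq:monic},
given $b_1,\dots,b_{r-1}$ there are at most $r$ choices of $b_r$ modulo $\pp$.
If $\pp\nmid R(b)$, each lifts uniquely modulo $\pp^2$, by Proposition
\ref{prop:local}. The condition $\pp\mid R(b)$ leaves $O(\Nm\pp^{r-2})$
choices for $(b_1,\dots,b_{r-1})$ modulo $\pp$, and each point of $B(\oO/\pp)$
has $\Nm\pp^r$ lifts. This proves the claim.

So $\Delta$ has $O(\Nm I^{2r-2+\eps})$ zeros modulo $I^2$. As $d_i\ge2$ and
$\Nm I\le X$, each residue class contains $O(X^n/\Nm I^{2r})$ points of
$\cB_X$. Summing over $M<\Nm I\le X$ gives $O(X^nM^{-1+\eps})$.

\emph{Ideals with $\Nm I>X$.} A non-zero $\Delta(b)$ has $O(X^\eps)$ ideal
divisors, so it suffices to show that $O(X^{n-\delta})$ values of $b$ occur,
for some $\delta>0$. Write $I=I_1I_2$, where $I_1$ divides $R(b)$ and $I_2$ is
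coprime to it. Proposition \ref{prop:weak} deals with the case
$\Nm I_2>X^{1/2}$.

Otherwise $\Nm I_1>X^{1/2}$, and we use the elimination argument behind
Ekedahl's sieve \cite{Ekedahl,Bhargava}. Discard the $O(X^{n-2})$ points with
$R(b)=0$, and fix $b_1,\dots,b_{r-1}$. There are $O(X^\eps)$ choices for the
divisor $I_1$ of $R(b)$. For each, \eqref{eq:monic} confines $b_r$ to
$O(X^\eps)$ classes modulo $I_1$, and each class contains $O(X^{d_r-1/2})$ of
the allowed values. This leaves $O(X^{n-1/2+2\eps})$ values of $b$.
\end{proof}

\subsection{A squarefree sieve}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We parametrise the orbits as in \cite{Schanuel,Deng}. Fix integral ideals
$\fa$ representing the class group. Since $I_{c\cdot b}=c^{-1}I_b$, each
non-zero orbit contains a point with $I_b=\fa^{-1}$ for exactly one $\fa$, and
this point is unique up to $\oO^\times$. Let $L_\fa=\prod_i\fa^{d_i}$, let
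$a_\pp$ generate $\fa\oO_\pp$, and put $b^{(\pp)}=a_\pp^{-1}\cdot b$. Then
$I_b=\fa^{-1}$ if and only if $b\in L_\fa$ and $b^{(\pp)}\in B'(\oO_\pp)$ for
all $\pp$.

For $b\in\prod_{w\mid\infty}(B(F_w)\setminus\{0\})$, put
$\ell(b)=(\log\max_i|b_i|_w^{1/d_i})_w$. Units act on $\ell(b)$ by translation
through the unit lattice. Let $\Pi$ be a half-open fundamental parallelotope
for that lattice, let $\mathbf e=([F_w:\R])_w$, and set
\[
\cF=\ell^{-1}(\Pi+\R_{<0}\,\mathbf e).
\]
This set is bounded, has positive volume, and has boundary of measure zero.
The orbits of height less than $X$ that belong to $\fa$ are represented in
$(X\Nm\fa)^{1/m}\cdot\cF$, uniquely up to roots of unity.

To treat the denominator and the numerator together, let $\Sigma_\pp$ be
either $B'(\oO_\pp)$ for all $\pp$, or
$\{b\in B'(\oO_\pp)\mid\pp^2\nmid\Delta(b)\}$ for all $\pp$. Define
\[
\mathcal N_\fa(X)=\#\{b\in L_\fa\cap(X\Nm\fa)^{1/m}\cdot\cF\mid
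b^{(\pp)}\in\Sigma_\pp\text{ for all }\pp\}.
\]
All points with no zero coordinate have orbits of the same size $u$ under the
roots of unity. So the number of orbits to be counted is
$u^{-1}\sum_\fa\mathcal N_\fa(X)+O(X^{n-2})$.

First impose only the conditions at primes with $\Nm\pp\le M$. These are
finitely many congruence conditions, and $\cF$ is Jordan measurable. As
$X\to\infty$, the resulting count is therefore
\[
\Bigl(c_\fa\prod_{\Nm\pp\le M}\vol\Sigma_\pp+o(1)\Bigr)X^n,
\]
where $c_\fa>0$ depends on neither $M$ nor the choice of the $\Sigma_\pp$.

Take $M>\Nm\fa$. If the condition fails at a prime with $\Nm\pp>M$, then
$\pp^2\mid\Delta(b)$. This includes the case $b\notin B'(\oO_\pp)$, since
$\Delta$ has weighted degree at least $2$. All our points lie in $\cB_{X'}$
for some $X'\ll X$, and $O(X^{n-2})$ of them have $\Delta(b)=0$. By Theorem
\ref{theo:tail}, the remaining conditions remove at most
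$O(X^nM^{-1/2})+o(X^n)$ points. Letting $X\to\infty$ and then $M\to\infty$
gives
\[
\lim_{X\to\infty}X^{-n}\mathcal N_\fa(X)=c_\fa\prod_\pp\vol\Sigma_\pp .
\]
For the denominator the product is $\zeta_F(n)^{-1}>0$. Summing over $\fa$ and
dividing the two counts yields $\prod_\pp\rho_\pp$.
\end{proof}

\end{document}
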